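\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\ga{\alpha}
\newcommand\gb{\beta}
\newcommand\gk{\kappa}
\newcommand\gl{\lambda}
\newcommand\go{\omega}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cN{\mathcal N}
\newcommand\cT{\mathcal T}
\newcommand\whp{w.h.p.\ }
\newcommand\step[1]{\par\smallskip\noindent\emph{#1.}}

\begin{document}
\title{The Boolean rank of a random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boolean rank of an $n\times n$ matrix whose entries are
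independently $0$ with probability $p=p(n)$ and $1$ otherwise. We find the
range in which the rank is exactly $n$ with high probability: it begins at
$p=(\log2)^2/\log n$ and ends at $1-p=(\log n)/n$. We also determine the order
of magnitude of the rank for all $1/n\le p\le1-1/n$. If $p\ge n^{-c}$, for a
small constant $c>0$, and $n(1-p)\to\infty$, then the rank is asymptotic to
$\min\{n,\,np\log n/(\log2)^2\}$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, $X=(x_{ij})_{i,j=1}^n$ is a matrix of independent entries with
\[
\P(x_{ij}=0)=p,\qquad \P(x_{ij}=1)=q=1-p,
\]
where $p$ may depend on $n$. We ask for the rank of $X$ over the Boolean
semiring, in which $1+1=1$, and in particular when this rank is full.

\begin{definitions}
(i) A \emph{cell} is a position $(i,j)$, a \emph{line} is a row or a column,
and a \emph{block} is a set of cells $I\times J$. The sets $I$ and $J$ are the
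\emph{sides} of the block.

(ii) A \emph{rectangle} of a $0/1$ matrix is a block in which all entries
are~$1$.

(iii) The \emph{Boolean rank} of the matrix is the least number of rectangles
that cover all its ones. Equivalently, it is the least inner dimension of a
factorization of the matrix over the Boolean semiring.
\end{definitions}

We write $R_n$ for the Boolean rank of $X$. Clearly $R_n\le n$.

Over a field, rank can be defined either by nonsingular submatrices or by
factorizations. Over the Boolean and tropical semirings the two definitions
give different numbers \cite{AGG}. The first leads to the superboolean rank,
which is the size of the largest submatrix that can be permuted to triangular
form with ones on the diagonal. Izhakian, Janson and Rhodes \cite{IJR} showed
that for fixed $p$ this is asymptotic to $(2+\sqrt2)\log_{1/p}n$, and they
raised the question of varying $p$. The second definition leads to $R_n$, for
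which the superboolean rank is a lower bound. The Boolean rank is also the
biclique covering number of a bipartite graph, its logarithm is the
nondeterministic communication complexity, and it bounds the size of extended
formulations of polytopes from below; see \cite{Parnas,Yan}.

Put
\begin{equation}\label{rn}
\gk=(\log2)^2=0.4804\ldots,\qquad
r_n=\min\Bigl\{n,\ \frac{np\log n}{\gk}\Bigr\}.
\end{equation}
The abbreviation \whp means ``with probability $1-o(1)$ as $n\to\infty$''.

\begin{theorem}\label{T1}
Let $\eps>0$ be fixed. If
\[
p\ge(1+\eps)\frac{\gk}{\log n}\qquad\text{and}\qquad nq-\log n\to\infty,
\]
then \whp $R_n=n$. If $p\le(1-\eps)\gk/\log n$, or if $nq-\log n\to-\infty$,
then \whp $R_n<n$.
\end{theorem}

\begin{theorem}\label{T2}
There are absolute constants $c,C>0$ such that the following hold.
\begin{enumerate}
\item[(i)] If $p\ge n^{-c}$ and $nq\to\infty$, then $R_n/r_n\to1$ in
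probability.
\item[(ii)] If $np\to\infty$ and $nq\to\infty$, then, for every $\eps>0$, \whp
$\frac25r_n\le R_n\le(1+\eps)r_n$.
\item[(iii)] If $1/n\le p\le1-1/n$, then \whp $r_n/C\le R_n\le Cr_n$.
\end{enumerate}
\end{theorem}

Section~\ref{Supper} gives the upper bounds, by random hashing.
Section~\ref{Slower} gives the lower bounds, which are the main part of the
paper.

\begin{remark}
The closest earlier work is by Pourmoradnasseri and Theis \cite{PT}. They
proved that \whp $R_n=(1-o(1))n$ when $1/n\ll q\le1/2$. For
$\log n\ll np\ll n$ they showed that the fractional covering number is
$(e+o(1))np$, which places $R_n$ between $(e+o(1))np$ and $O(np\log n)$.
Theorem~\ref{T2} closes this logarithmic gap. For small fixed $p$ the
fractional covering number is about $epn$, while by Theorem~\ref{T1} not even
one rectangle can be saved on the trivial cover by rows.
\end{remark}

\begin{remark}\label{Rgt}
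The constant $\gk$ is familiar from nonadaptive group testing. Regard the rows
as items, the row sets of some rectangles as tests, and the zeros of one column
as the defective items. If the ones of that column are covered, then every
non-defective item lies in a negative test. Coja-Oghlan, Gebhard, Hahn-Klimroth
and Loick \cite{CGHL} and Bay, Price and Scarlett \cite{BPS} showed that, for
$1/n\ll p\le1/2$, the number of tests needed to identify the defective items is
asymptotic to
\begin{equation}\label{gt}
\min\bigl\{n,\ \max\{np\log(np)/\gk,\ np\log_2(1/p)\}\bigr\}.
\end{equation}
From this literature we take the use of Harris' inequality in \eqref{harris}
below \cite{MT,Ald}, and the removal of one-element tests and of overused items
\cite{Ald,CGHL,BPS}. A union bound over short descriptions of covers, as in the
proof of Lemma~\ref{Lmain}, was used by Erd\H os, Kierstead and Trotter
\cite{EKT} for the dimension of random orders.

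Our lower bounds do not follow from \eqref{gt}. A cover is chosen after $X$ has
been seen, it may pool rows and columns at the same time, and Theorem~\ref{T1}
allows no error term. Moreover, for $p=n^{-a}$ with small fixed $a>0$,
Theorem~\ref{T2}(i) shows that $R_n$ exceeds \eqref{gt} by the factor
$1/(1-a)$. The reason is a stability property of efficient families of tests,
established in the proof of Lemma~\ref{Ltest}.
\end{remark}

\begin{remark}
Consider a semiring in which sums and products of nonzero elements are nonzero,
such as the superboolean semiring, the max-plus semiring or the nonnegative
reals. Replacing every nonzero element by $1$ is a homomorphism to the Boolean
semiring. In the range of Theorem~\ref{T1} where $R_n=n$, it follows that \whp
\emph{every} matrix over the semiring with the same zero pattern as $X$ has
factor rank $n$. In the model of \cite{IJR}, the factor rank is thus exactly
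$n$, although the superboolean rank is logarithmic.
\end{remark}

The constant $c$ given by our proof is very small, and for $p<n^{-c}$ we do not
obtain the leading constant. This and two related questions remain open.

\begin{problem}
Does $R_n/r_n\to1$ in probability whenever $np\to\infty$ and $nq\to\infty$?
\end{problem}

\begin{problem}
Locate the transition at $p\sim\gk/\log n$ more precisely. How wide is the
window in which $\P(R_n=n)$ passes from near $0$ to near $1$?
\end{problem}

\begin{problem}
Find the threshold for full Boolean rank of a random $m\times n$ matrix when
$m$ is much smaller than $n$.
\end{problem}

\subsection{Notation and tools}
Logarithms are natural unless a base is shown, and $L=\log n$. We always assume
that $n$ is large. By passing to subsequences, we may treat different ranges of
$p$ separately. Besides Chernoff's bounds \cite[Section~2.1]{JLR}, we use four
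known inequalities. The first three concern events determined by finitely many
independent random variables.

\step{Harris' inequality \cite{Harris}} If the events $E_k$ are all increasing,
or all decreasing, then $\P(\bigcap_kE_k)\ge\prod_k\P(E_k)$.

\step{Finner's inequality \cite{Finner}} If each variable influences at most
$\Delta$ of the events $E_k$, then
$\P(\bigcap_kE_k)\le\prod_k\P(E_k)^{1/\Delta}$.

\step{Suen's inequality, in Janson's form \cite{Janson}} Let each $E_k$ be
determined by a specified set of variables, and write $k\sim l$ if $k\ne l$ and
the two sets meet. Put $\mu=\sum_k\P(E_k)$,
$\mu_2=\sum_{\{k,l\}:k\sim l}\P(E_k\cap E_l)$ and
$\mu_*=\max_k\sum_{l\sim k}\P(E_l)$. Then the probability that no $E_k$ occurs
is at most $\exp(-\mu+\mu_2e^{2\mu_*})$.

\step{Negative association \cite{DR}} Throw balls independently into bins, each
ball with its own distribution, and let $N_k$ be the number in bin $k$. Then
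$\E\prod_kg_k(N_k)\le\prod_k\E g_k(N_k)$ for nonnegative increasing functions
$g_k$.

\section{Proof of upper bound}\label{Supper}

We show that for every $\eps>0$ there is a constant $C_\eps$ such that, for any
$p=p(n)$, w.h.p.
\begin{equation}\label{upper}
R_n\le\bigl((1+\eps)np/\gk+C_\eps\bigr)L.
\end{equation}
Together with $R_n\le n$, this gives all upper bounds in Theorem~\ref{T2}. It
also gives $R_n<n$ when $p\le(1-\eps)\gk/L$. If $nq-L\to-\infty$, then \whp $X$
has a zero row, and again $R_n<n$.

We use two deterministic lemmas. The construction in the first is the hashing
scheme of Bloom \cite{Bloom}, followed by a colouring of the cells that it
misses.

\begin{lemma}\label{Lhash}
Let $\eps>0$, and let $d$ and $n$ be sufficiently large in terms of $\eps$. A
matrix with at most $n$ rows, at most $n$ columns and at most $d$ zeros in each
line has Boolean rank at most $(1+\eps)dL/\gk$.
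\end{lemma}

\begin{proof}
Let
\[
b=\lceil d/\log2\rceil+1,\qquad w=\lceil(1+\eps/2)\log_2n\rceil,\qquad
k=\lceil6/\eps\rceil+1.
\]
In each of $w$ independent rounds, assign the rows independently and uniformly
to $b$ classes. For each class, take the largest rectangle with this set of
rows. A one in cell $(i,j)$ is missed in a round exactly when the class of $i$
contains a zero of column $j$.

Fix a column and a round, and let $\varphi$ be the proportion of classes that
contain a zero of this column. Then $\E\varphi\le1-(1-1/b)^d\le1/2$. The
occupancy indicators of the classes are negatively correlated, so $\varphi$ has
variance at most $1/b$. Hence $k$ given ones of the column are all missed with
probability
\[
\E\varphi^k\le2^{-k}+kb^{-1/2}\le2^{1-k},
\]
if $d$ is large. The probability that some column has $k$ ones that are missed
in all rounds is at most $n^{k+1}2^{-(k-1)w}\le1/n$. Fix an outcome for which
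this does not happen.

Form a digraph on the uncovered ones, with an arc from $(i,j)$ to $(i',j')$ if
$x_{ij'}=0$. All outdegrees are at most $dk$, so the underlying graph has a
proper colouring with $2dk+1$ colours. The rows and columns of a colour class
span a rectangle. The rank is therefore at most $bw+2dk+1\le(1+\eps)dL/\gk$.
\end{proof}

The \emph{zero graph} of a matrix is the bipartite graph on its lines whose
edges are the zeros. The next lemma is a variant of an argument of Alon
\cite{Alon}.

\begin{lemma}\label{Ldeg}
A matrix with at most $n$ rows and at most $n$ columns whose zero graph is
$3$-degenerate has Boolean rank $O(L)$.
\end{lemma}

\begin{proof}
Orient the zero graph with outdegrees at most $3$. Mark each line independently
with probability $1/2$, and keep the marked lines that have no marked
out-neighbour. The lines kept span a rectangle, which contains a given one with
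probability at least $2^{-8}$. With positive probability,
$\lceil2^{10}L\rceil$ independent such rectangles cover all ones.
\end{proof}

To prove \eqref{upper}, let $d=\lceil(1+\eps)np\rceil+d_0$, where
$d_0=d_0(\eps)$ is a large integer. Let $H_0$ be the set of lines with more
than $d$ zeros. A line belongs to $H_0$ with probability at most $e^{-ad}$, for
some $a=a(\eps)>0$. The numbers of rows and of columns in $H_0$ are binomial,
so Chebyshev's inequality gives
\[
\P(|H_0|>nd^{-4})=O(d^8e^{-ad}/n)=o(1).
\]
Furthermore, \whp every set of $k$ lines with $1\le k\le2nd^{-4}$ spans fewer
than $2k$ edges of the zero graph. Indeed, the expected number of exceptions is
at most
\[
\sum_k\Bigl(\frac{2en}k\Bigr)^k\Bigl(\frac{ekd}{8n}\Bigr)^{2k}
\le\sum_k\Bigl(\frac{d^2k}n\Bigr)^k
\le\sum_{1\le k\le n/8}\Bigl(\frac{2k}n\Bigr)^{k/2}=o(1).
\]

Assume both properties. As in \cite{Luczak}, start with $H=H_0$ and keep adding
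lines that have at least four neighbours in $H$. If $H_0$ is empty, nothing is
added. Otherwise the process stops before $|H_0|$ steps, since we would then
have $2|H_0|$ lines spanning at least $4|H_0|$ edges. In the end, every line
outside $H$ has at most three neighbours in $H$, and every nonempty subset of
$H$ induces a graph of average degree less than $4$. The edges meeting $H$ thus
form a $3$-degenerate graph.

Apply Lemma~\ref{Ldeg} to the submatrix formed by the rows in $H$ and to that
formed by the columns in $H$. Apply Lemma~\ref{Lhash} to the submatrix obtained
by deleting all lines in $H$. This yields $R_n\le(1+\eps)dL/\gk+O(L)$, which is
\eqref{upper} after a change of $\eps$.

\begin{remark}
Theorem~\ref{T2}(i), with $p$ slightly below $d/n$, shows that the constant in
Lemma~\ref{Lhash} is best possible. More precisely, for $n^{1-c/2}\le d\le n$,
the largest Boolean rank of an $n\times n$ matrix with at most $d$ zeros in
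each line is $(1+o(1))\min\{n,dL/\gk\}$.
\end{remark}

\section{Proof of lower bound}\label{Slower}

The lower bounds rest on four lemmas, whose proofs we postpone. The first
removes the trivial rectangles from a cover, and the second treats matrices
with few ones.

\begin{lemma}\label{Lred}
Suppose that $R_n\le r<n$, and let $\rho=r/n$. Then there is a block
$U\times V$ whose ones are covered by $t$ rectangles inside it, each with at
least two rows and two columns, where $u=|U|$ and $v=|V|$ satisfy
\begin{equation}\label{uvt}
(n-u)+(n-v)+t\le r.
\end{equation}
With $m=\min(u,v)$, this inequality implies
\begin{equation}\label{uvt2}
u+v>n,\qquad uv\ge mn/2,\qquad t\le\rho m.
\end{equation}
\end{lemma}

\begin{lemma}\label{Lfew}
Let $q\le10^{-3}$ and $\eps>0$. Then \whp $R_n=n$ if $nq-L\to\infty$, \whp
$R_n\ge(1-\eps)n$ if $nq\to\infty$, and \whp $R_n\ge n/10$ if $nq\ge1$.
\end{lemma}

In the other two lemmas we assume that
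\begin{equation}\label{range}
q\ge10^{-3},\qquad np\ge n^{1/3},
\end{equation}
and we put
\[
s=\lceil3L/p\rceil,\qquad
\Lambda=\begin{cases}L,&p\ge n^{-c},\\ \log(np),&p<n^{-c}.\end{cases}
\]
The absolute constant $c$ is chosen in the proof of Lemma~\ref{Ltest}.

\begin{lemma}\label{Ltest}
Assume \eqref{range}, and let $0<\eps<1$. Let $D$ be a fixed set of cells and
$\cT$ a fixed family of sets of cells, called \emph{tests}. Suppose that every
test has between $2$ and $s$ cells, that no cell lies in more than $2L^9$
tests, and that $|\cT|\le\rho|D|$, where
\[
\rho\le\min\{2,\ (1-\eps)p\Lambda/\gk\}.
\]
Let $\cC$ be the event that every one in $D$ lies in a test consisting of ones.
Then, for $n\ge n_0(\eps)$,
\[
\P(\cC)\le\exp\bigl(-|D|\,n^{-1+\eps'}\bigr),\qquad\eps'=\min(\eps,c)/4.
\]
\end{lemma}

\begin{lemma}\label{Lmain}
Assume \eqref{range}, and let $0<\eps<1/2$. Then w.h.p.
\[
R_n\ge\min\{n,\ (1-2\eps)np\Lambda/\gk\}.
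\]
\end{lemma}

\begin{proof}[Proof of lower bounds in Theorems \ref{T1} and \ref{T2}]
Lemma~\ref{Lfew} gives all the assertions when $q\le10^{-3}$, so let
$q\ge10^{-3}$. If $p\ge n^{-c}$, then $\Lambda=L$, and Lemma~\ref{Lmain} gives
Theorem~\ref{T1} and Theorem~\ref{T2}(i). If $np\ge n^{0.41}$, then
$\Lambda\ge0.41L$, and the same lemma gives \whp $R_n\ge\frac25r_n$.

For $1\le np\le n^{0.41}$ we count matrices. W.h.p.\ $X$ has at least
$(1-\eps)n^2p$ zeros, and any single matrix with that many zeros has
probability at most $p^{(1-\eps)n^2p}$. Suppose that \whp all rectangles of $X$
belong to a fixed family of $B$ blocks, including the empty one. There are at
most $B^r$ unions of $r$ such blocks, and hence w.h.p.
\begin{equation}\label{count}
R_n\log B\ge(1-2\eps)n^2p\log(1/p)\ge0.59(1-2\eps)n^2pL.
\end{equation}
We can always take $B=4^n$. Since $0.59\log2>0.408$, this gives
$R_n\ge r_n/5$, and (iii) follows.

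If $np\to\infty$ and $\xi>0$ is fixed, then the probability that some rectangle
has both sides larger than $\xi n$ is at most $4^n\exp(-p\xi^2n^2)=o(1)$. For
small $\xi$ we may therefore take $B\le2^{(1+\eps)n}$, and \eqref{count} gives
$R_n\ge\frac25r_n$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lred}]
Start with an optimal cover and the block of all cells. Restrict the rectangles
to the current block and discard the empty ones. If some rectangle lies in a
single line, delete both the line and the rectangle, and repeat. The left side
of \eqref{uvt} never increases, so \eqref{uvt} holds when we stop. Since $r<n$,
it implies $u+v>n$, and thus $\max(u,v)\ge n/2$. It also implies
$t\le r-(n-m)\le\rho m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lfew}]
Suppose first that $nq\ge4L^2$. Let $2\le a\le b$ with $ab\ge nq/4$. Then
$ab\ge L^2$, so $\binom na\le e^{aL}\le e^{ab}$. Also
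$\binom nb\le(4ea/q)^b$. The expected number of $a\times b$ rectangles is
therefore at most
\[
\bigl(e(4ea)^{1/a}q^{1-1/a}\bigr)^{ab}\le\bigl(e\sqrt{8eq}\bigr)^{ab}
\le2^{-L^2}.
\]
Thus \whp every rectangle with at least two rows and two columns has fewer than
$nq/4$ cells.

There are at most $2(n+1)^{2m}$ blocks $U\times V$ with $u+v>n$ and
$\min(u,v)=m$. Each of them has fewer than $mnq/4$ ones with probability at
most $e^{-mnq/16}$, so \whp none of them does. In that case no such block can
be covered as in Lemma~\ref{Lred}, where $t<m$. Hence $R_n=n$.

Now let $d=nq\le4L^2$. Call a $2\times2$ rectangle a \emph{square}. The
expected number of pairs of squares with a common cell is
$O(n^5q^6+n^6q^7)=o(1)$, and the expected number of squares is $O(L^8)$. So we
may assume that the squares are disjoint and that there are at most $L^9$ of
them. Every rectangle is then either a square or a part of a line.

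Let $\nu$ be the largest number of ones no two of which share a line. Then
$R_n\ge\nu-L^9$. It is standard that \whp $\nu\ge(1-\eps/2)n$ if $d\to\infty$;
see \cite[Chapter~4]{JLR}. For $d=1$ there are \whp $(e^{-2}+o(1))n$ ones that
are alone in their row and column, so by monotonicity \whp $\nu\ge n/8$ for
$d\ge1$. This proves the last two assertions.

Finally, let $d-L\to\infty$. Then \whp $\nu=n$ by \cite{ER}. Suppose that
$\nu=n$ but $R_n<n$. Then the ones can be covered by $a$ rows, $b$ columns and
$t$ squares, with $a+b+t=n-1$. Choose $t$ minimal; necessarily $t\ge1$. By
symmetry we may assume $a\ge b$, and subject to this we choose $a$ maximal. Let
$U$ and $V$ be the other rows and columns, so that $u=b+t+1$ and $v\ge n/2$.

By the minimality of $t$, the $t$ squares lie in $U\times V$. By the maximality
of $a$, each of the $b$ columns has at least two ones in $U$. For given $u$ and
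$t$, the expected number of such configurations is at most
\begin{align*}
\binom nu\frac{(nu^2q^2)^b}{b!}\,\frac{(u^2n^2q^4)^t}{t!}(1-q)^{uv-4t}
&\le\Bigl(\frac{en}u\Bigr)^ue^{2u}\Bigl(\frac un\Bigr)^{b+t}
\frac{d^{4u}}{n^t}\,e^{u-du/2}\\
&\le\bigl(e^4d^4n^{-1/2}\bigr)^u.
\end{align*}
The sum of this over $1\le t<u$ is $o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lmain}, given Lemma \ref{Ltest}]
Let $r$ be the largest integer strictly below the claimed bound, and let
$\rho=r/n$. Then $\rho<1$ and $\rho\le3pL$, so $\rho s\le12L^2$.

A \emph{scheme} consists of a block $U\times V$ and $t$ \emph{pools}, such that
\eqref{uvt} holds. Here a pool is a set $I\subseteq U$ of rows or a set
$J\subseteq V$ of columns, of size between $2$ and $s$. The scheme is
\emph{valid} if every one in $U\times V$ lies in a rectangle $I\times\{j\}$ or
$\{i\}\times J$, where $I$ or $J$ is a pool.

The probability that $X$ has an $s\times s$ rectangle is at most
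$n^{2s}e^{-ps^2}\le n^{-s}$. If there is none and $R_n\le r$, then the smaller
sides of the rectangles in Lemma~\ref{Lred} form a valid scheme. It is
therefore enough to show that \whp no scheme is valid. By \eqref{uvt2}, the
number of schemes with $\min(u,v)=m$ is at most
\begin{equation}\label{schemes}
2(n+1)^{2m}\bigl(2(n+1)^s\bigr)^{\rho m}\le\exp(mL^4).
\end{equation}

Fix a scheme. Let $P$ be the set of lines that lie in more than $L^9$ pools.
Then
\[
|P|\le tsL^{-9}\le mL^{-6}.
\]
Let $U_1$ be the set of rows $i$ such that $I\setminus P=\{i\}$ for some pool
$I$, and let $U_0=U\setminus(P\cup U_1)$. Define $V_1$ and $V_0$ in the same
way. All these sets depend on the scheme alone.

\step{Case 1: $|U_0|\ge L^{-4}u$ and $|V_0|\ge L^{-4}v$}
Let $t_0$ be the number of pools with at least two elements outside $P$. Then
\[
t_0\le\rho u-|U_1|\le\rho(u-|U_1|)\le\rho(|U_0|+|P|)\le\rho(1+L^{-2})|U_0|,
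\]
and likewise $t_0\le\rho(1+L^{-2})|V_0|$. Let $D=U_0\times V_0$. As tests we
take the sets
\[
(I\setminus P)\times\{j\}\quad(j\in V_0),\qquad
\{i\}\times(J\setminus P)\quad(i\in U_0),
\]
where $I$ and $J$ run over these $t_0$ pools. There are at most
$\rho(1+L^{-2})|D|$ tests, and each cell lies in at most $2L^9$ of them.

A pool that meets $U_0$ or $V_0$ is among the $t_0$ pools. So if the scheme is
valid, then every one in $D$ lies in a test consisting of ones. Since
$|D|\ge mnL^{-8}/2$, Lemma~\ref{Ltest} bounds the probability of this by
$\exp(-mn^{\eps'}L^{-8}/2)$. Multiplying by \eqref{schemes} and summing over
$m\ge1$, we see that \whp no scheme in Case~1 is valid.

\step{Case 2: $|U_0|<L^{-4}u$ or $|V_0|<L^{-4}v$}
By symmetry, assume the former. Then $u-|U_1|\le2L^{-4}u$. Thus
$\rho\ge t/u\ge|U_1|/u\ge1/2$, which forces $p\ge1/(6L)$ and $s\le19L^2$.

For each $i\in U_1$ choose a pool $I_i$ with $I_i\setminus P=\{i\}$. Call a
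line \emph{exceptional} if it lies in one of the other $t-|U_1|$ pools, or if
it is a column outside $V$. By \eqref{uvt},
\[
(t-|U_1|)+(n-v)\le u-|U_1|\le2L^{-4}u,
\]
so there are at most $38L^{-2}u$ exceptional lines. Hence some $i\in U_1$ is
not exceptional. As $i\notin P$, the only pool containing $i$ is $I_i$. Take
$i'\in I_i\setminus\{i\}$.

If the scheme is valid, then every column $j$ with $x_{ij}=1$ and $x_{i'j}=0$
is exceptional. But by Chernoff's bound, \whp every ordered pair of distinct
rows has at least $npq/2>38L^{-2}n$ such columns. So \whp no scheme in Case~2
is valid.
\end{proof}

For the proof of Lemma~\ref{Ltest}, say that a set $S$ of cells is \emph{hit}
if it contains a zero. Let $h=\log(1/q)\ge p$, and call $\gl(S)=h|S|$ the
\emph{load} of $S$. Thus $S$ is hit with probability $1-e^{-\gl(S)}$. We need a
quantitative form of Harris' inequality for overlapping sets.

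\begin{lemma}\label{Lover}
Let $S_1,\dots,S_k$ be sets of cells with loads in $[0.6,0.8]$, and let
$\sigma=\sum_a\gl\bigl(S_a\cap\bigcup_{b\ne a}S_b\bigr)$. Then
\[
\P(\text{all $S_a$ are hit})\ge\exp(10^{-4}\sigma)\prod_a\P(\text{$S_a$ is hit}).
\]
\end{lemma}

\begin{proof}
Let $y=(y_J)$ be a vector of nonnegative masses, indexed by the nonempty sets
$J\subseteq\{1,\dots,k\}$. Let $N_J$ be independent Poisson variables with
means $y_J$. Let $M$ be the set of indices that lie in no $J$ with $N_J>0$, and
put $F(y)=\P(M=\emptyset)$. The probability in the lemma equals $F(y)$ when
$y_J$ is the load of the set of cells that lie in $S_a$ exactly for $a\in J$.
For this $y$ we have $\sigma=\sum_{|J|\ge2}|J|y_J$.

Differentiating a Poisson expectation gives
\[
\partial F/\partial y_J=\P(\emptyset\ne M\subseteq J).
\]
If $J$ is partitioned into parts, this is at least the sum of the derivatives
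for the parts. Hence $F$ does not increase when we \emph{split} some of the
mass of $J$, that is, remove it from $J$ and add it to each of the parts.
Splitting preserves the sums $\sum_{J\ni a}y_J=\gl(S_a)$.

Split every $J$ completely into $\lfloor|J|/2\rfloor$ pairs and at most one
singleton. This gives a vector $z$ whose total mass on pairs is at least
$\sigma/3$. For $0\le\tau\le1$, obtain $z(\tau)$ from $z$ by splitting the
proportion $1-\tau$ of the mass of every pair, and let $f(\tau)=F(z(\tau))$.
Then $f(0)=\prod_a\P(\text{$S_a$ is hit})$, $f(1/2)\le F(y)$, and
\begin{equation}\label{fprime}
f'(\tau)=\sum_{\{a,b\}}z_{\{a,b\}}\P(M=\{a,b\}),
\end{equation}
where the probability refers to $z(\tau)$.

Let $\tau\le1/2$, and fix a pair $\{a,b\}$. Let $N$ be the sum of the $N_J$
with $J\cap\{a,b\}\ne\emptyset$; it is Poisson with mean at most $1.6$. Let
$M'$ be the set of indices outside $\{a,b\}$ that lie in no $J$ with $N_J>0$
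and $J\cap\{a,b\}=\emptyset$. By independence,
\[
\P(M=\{a,b\})=\P(N=0)\P(M'=\emptyset)\ge e^{-1.6}\P(M'=\emptyset).
\]
Every singleton has mass at least $0.3$, and $1-e^{-0.3}>1/4$. Harris'
inequality therefore gives $\P(M'\subseteq Z)\le4^{|Z|}\P(M'=\emptyset)$ for
every fixed set $Z$. The sets $J$ that meet $\{a,b\}$ and have $N_J>0$ contain
together at most $N$ other indices. Conditioning on them, we obtain
\[
f(\tau)\le\E(4^N)\,\P(M'=\emptyset)\le e^{4.8}\P(M'=\emptyset).
\]
Hence \eqref{fprime} yields $f'(\tau)\ge e^{-6.4}\sigma f(\tau)/3$. Integrating
over $[0,1/2]$ proves the lemma, since $e^{-6.4}/6>10^{-4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Ltest}]
All error terms below are uniform in $D$ and $\cT$. For $\ga\in D$, let $A_\ga$
be the event that $T\setminus\{\ga\}$ is hit for every test $T\ni\ga$. Then
$\cC$ is the event that none of the events $A_\ga\cap\{x_\ga=1\}$ occurs.

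\step{Step 1: a first estimate}
Define the weights
\[
\go(T)=-\log\bigl(1-q^{|T|-1}\bigr),\qquad W_\ga=\sum_{T\ni\ga}\go(T).
\]
By Harris' inequality,
\begin{equation}\label{harris}
\P(A_\ga)\ge e^{-W_\ga}.
\end{equation}
Let $\psi(x)=-x\log(1-e^{-x})$. With $y=e^{-x}$ we have
$\psi(x)=\log y\,\log(1-y)$. This function of $x$ increases strictly from $0$
to $\psi(\log2)=\gk$, and then decreases strictly to $0$. Since
$\go(T)\le\log(1/p)$,
\begin{equation}\label{weight}
|T|\,\go(T)\le\frac{\psi(\gl(T)-h)}h+\log\frac1p\le\frac\gk p+\log\frac1p.
\end{equation}
Since $\rho\le\min(2,3pL)$, we have $\rho\log(1/p)\le3\log L$. Hence the
average of $W_\ga$ over $D$ is at most $(1-\eps)\Lambda+3\log L$.

The event $A_\ga\cap\{x_\ga=1\}$ has probability $q\P(A_\ga)$. It is determined
by the set $\Gamma_\ga$ consisting of $\ga$ and the cells that share a test
with $\ga$. Put $\Delta=2L^9s=n^{o(1)}/p$. Then $|\Gamma_\ga|\le\Delta$, and
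each cell lies in at most $\Delta$ of the sets $\Gamma_\ga$. Finner's
inequality gives
\begin{equation}\label{finner}
\P(\cC)\le\exp\Bigl(-\frac q\Delta\sum_{\ga\in D}\P(A_\ga)\Bigr).
\end{equation}
By \eqref{harris} and Jensen's inequality, it follows that
\[
-\log\P(\cC)\ge|D|\,p\,e^{-(1-\eps)\Lambda}n^{-o(1)}.
\]
This proves the lemma when $\Lambda=\log(np)$, and also when $p\ge n^{-\eps/2}$.
(These cases already suffice for Theorem~\ref{T1} and for
Theorem~\ref{T2}(ii),(iii).)

From now on we assume
\[
n^{-c}\le p\le n^{-\eps/2}.
\]
In particular $\Lambda=L$, $h\sim p\to0$ and $\rho\to0$. The factor $\Delta$
lost in \eqref{finner} allows for uncovered ones that occur in large clumps. We
shall show that either \eqref{harris} has enough slack to pay for this factor,
or many of the events are only weakly dependent.

\step{Step 2: removing near-duplicates}
Let $\eta=0.01$. Call a test \emph{regular} if $|\gl(T)-\log2|\le\eta$, and
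\emph{small} if $\gl(T)\le3\eta$. Suppose that two distinct regular tests
satisfy $\gl(T\setminus T')\le\eta$. Then $T\setminus T'$ and $T'\setminus T$
are small. Replace $T$ and $T'$ by these two sets and $T\cap T'$, discarding
empty sets and repetitions.

This operation can only enlarge the event $\cC$, and it does not increase the
number of tests containing any cell. Nor does it increase the number of tests,
if each small test is counted as $1/2$. It reduces the number of regular tests,
so after finitely many repetitions
\begin{equation}\label{far}
\gl(T\setminus T')>\eta\qquad\text{for all distinct regular tests $T,T'$}.
\end{equation}
Finally, discard the one-element tests and delete their cells from $D$. This
deletes at most $2\rho|D|=o(|D|)$ cells, and again it can only enlarge $\cC$.
From now on all notation refers to the new system, for which
\eqref{harris}--\eqref{finner} still hold.

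\step{Step 3: good cells}
Since $\psi(3\eta)<0.11$, there is an absolute constant $\delta>0$ such that
$(1+\delta)\psi(x)\le\gk$ for $|x-\log2|>\eta$, and
$(1+\delta)\psi(x)\le\gk/2$ for $x\le3\eta$. Let $W'_\ga$ be the total weight
of the irregular tests containing $\ga$. The function $\psi$ is uniformly
continuous, so \eqref{weight} gives $|T|\go(T)\le(\psi(\gl(T))+o(1))/p$.
Therefore
\[
\frac1{|D|}\sum_{\ga\in D}(W_\ga+\delta W'_\ga)\le(1+o(1))\frac{\rho\gk}p
\le(1-\eps+o(1))L.
\]
If the average of $\P(A_\ga)$ over $D$ is at least $n^{-1+2c}$, then the lemma
follows from \eqref{finner}. So assume that it is smaller. Call $\ga\in D$
\emph{good} if
\begin{equation}\label{good}
W_\ga+\delta W'_\ga\le(1-\eps/2)L\qquad\text{and}\qquad
\P(A_\ga)\le n^{-1+3c}.
\end{equation}
Two applications of Markov's inequality show that at least $\eps|D|/3$ cells
are good.

Let $\ga$ be good. In the rest of the proof, the constants implied by
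$O(\cdot)$ are absolute; they depend neither on $c$ nor on $\eps$. By
\eqref{good} and \eqref{harris},
\begin{equation}\label{tight}
\P(A_\ga)\le e^{-W_\ga+3cL},\qquad W_\ga\ge(1-3c)L,\qquad W'_\ga=O(cL).
\end{equation}
For a regular test $T\ni\ga$, both $\gl(T\setminus\{\ga\})$ and $\go(T)$ lie in
$[0.6,0.8]$. In particular there are at most $2L$ such tests. Divide
$T\setminus\{\ga\}$ into its \emph{shared part}, the cells that lie in another
regular test containing $\ga$, and the remaining \emph{private part}
$T^\circ_\ga$. Let $\sigma_\ga$ be the sum of the loads of the shared parts.

Apply Lemma~\ref{Lover} to the regular tests containing $\ga$, and add the
irregular ones by Harris' inequality. This gives
$\P(A_\ga)\ge\exp(-W_\ga+10^{-4}\sigma_\ga)$, and thus by \eqref{tight}
\begin{equation}\label{sigma}
\sigma_\ga=O(cL).
\end{equation}
Next let $\gb\ne\ga$ be any cell. A zero at $\gb$ hits $T\setminus\{\ga\}$ for
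all tests $T$ that contain both cells. So Harris' inequality gives
$\P(A_\ga)\ge p\exp\bigl(-W_\ga+\sum_{T\ni\ga,\gb}\go(T)\bigr)$, and by
\eqref{tight}
\begin{equation}\label{common}
\sum_{T\ni\ga,\gb}\go(T)\le4cL.
\end{equation}

Let $H_\ga$ be the event that at most $6\sigma_\ga$ of the private parts
$T^\circ_\ga$ are not hit. We claim that
\begin{equation}\label{first}
\P(A_\ga\cap H_\ga)\ge\tfrac12e^{-W_\ga}\ge\tfrac12n^{-1+\eps/2}.
\end{equation}
For a regular $T\ni\ga$, let $\pi_T$ and $\pi'_T$ be the probabilities that its
private part and its shared part are hit, so that
$\pi_T+(1-\pi_T)\pi'_T=e^{-\go(T)}$. The private parts are disjoint from each
other and from all shared parts. Let $\cN$ be a set of regular tests containing
$\ga$. By Harris' inequality, the probability that the private part is missed
exactly for $T\in\cN$, while the shared part is hit for every $T\in\cN$, is at
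least
\[
\prod_{T\notin\cN}\pi_T\prod_{T\in\cN}(1-\pi_T)\pi'_T.
\]
After division by $\prod_Te^{-\go(T)}$, these products form the law of a random
set $\cN$ that contains each $T$ independently with probability at most
$e^{0.8}\pi'_T$. The expected size of this set is at most $3\sigma_\ga$, so its
size is at most $6\sigma_\ga$ with probability at least $1/2$. Thus, with
probability at least $\frac12\exp(-W_\ga+W'_\ga)$, the event $H_\ga$ holds and
$T\setminus\{\ga\}$ is hit for every regular $T\ni\ga$. This event is
increasing in the set of zeros. Adding the irregular tests by Harris'
inequality proves \eqref{first}.

\step{Step 4: two good cells}
We show that if the absolute constant $c$ is small enough, then
\begin{equation}\label{second}
\P(H_\ga\cap H_\gb)\le n^{-1-3c}\qquad\text{for all distinct good $\ga,\gb$}.
\end{equation}
Suppose that $H_\ga\cap H_\gb$ holds. From the regular tests containing $\ga$,
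discard those that contain $\gb$, those whose shared part has load above
$\eta/2$, and those whose private part is not hit. Call the remaining family
$\cA$, and define $\cB$ symmetrically. By \eqref{sigma} and \eqref{common},
only $O(cL)$ of the at most $2L$ tests are discarded in each case. Hence there
are at most $n^{O(c\log(1/c))}$ possible pairs $(\cA,\cB)$. By \eqref{tight},
each of the two families has total weight at least $(1-O(c))L$. In particular
$|\cB|\ge L$ if $c$ is small.

Fix a possible pair $(\cA,\cB)$. The sets $T^\circ_\ga$, $T\in\cA$, are
disjoint, so they are all hit with probability at most
\begin{equation}\label{hitA}
\exp\Bigl(-\sum_{T\in\cA}\go(T)\Bigr)\le n^{-1+O(c)}.
\end{equation}
Condition on this event, and inspect each $T^\circ_\ga$ in an independent
uniformly random order. The first zero found is uniform in $T^\circ_\ga$, the
earlier cells are ones, and the later cells are unconditioned. The conditioned
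set of zeros is therefore stochastically dominated by an unconditioned set of
zeros together with one independent uniform cell, a \emph{ball}, from each
$T^\circ_\ga$.

Let $S$ be the private part at $\gb$ of a test in $\cB$, and let $a_T$ be the
probability that the ball of $T\in\cA$ falls in $S$. The sets $T^\circ_\ga$ are
disjoint and have loads in $[0.59,0.8]$, so $\sum_Ta_T\le2$. The families $\cA$
and $\cB$ have no common member, so \eqref{far} gives
$\gl(T^\circ_\ga\setminus S)\ge\eta/2-h$. Thus $1-a_T\ge\eta/2$. Consequently,
$S$ receives neither a ball nor an unconditioned zero with probability
\[
e^{-\gl(S)}\prod_T(1-a_T)\ge\exp\Bigl(-1-\sum_T\frac{a_T}{1-a_T}\Bigr)
\ge\gamma:=e^{-1-4/\eta}.
\]
The sets $S$ for the different tests in $\cB$ are disjoint. By negative
association, they are all hit with conditional probability at most
$(1-\gamma)^{|\cB|}\le n^{-\gamma}$. Combining this with \eqref{hitA} and
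summing over $(\cA,\cB)$, we obtain
\[
\P(H_\ga\cap H_\gb)\le n^{-1-\gamma+O(c\log(1/c))}.
\]
Since $\gamma$ is an absolute constant, we can now fix $c<1/10$ such that
\eqref{second} holds.

\step{Step 5: conclusion}
Apply Suen's inequality to the events $A_\ga\cap H_\ga\cap\{x_\ga=1\}$, where
$\ga$ runs over the $g\ge\eps|D|/3$ good cells. The event for $\ga$ is
determined by $\Gamma_\ga$, so it has at most $\Delta^2\le n^{2c+o(1)}$
neighbours. By \eqref{first}, \eqref{second} and \eqref{good},
\[
\mu\ge\tfrac12qg\,n^{-1+\eps/2},\qquad
\mu_2\le g\,n^{-1-c+o(1)}=o(\mu),\qquad
\mu_*\le n^{-1+5c+o(1)}=o(1).
\]
None of these events occurs on $\cC$. Hence $\P(\cC)\le e^{-\mu/2}$, which
proves the lemma.
\end{proof}

\end{document}
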